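# Splash and splat singularities from an ordinary differential equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Coutand and Shkoller that the three-dimensional free-surface Euler equations, with vorticity, reach a prescribed splash or splat state in finite time. The regularity is the same as theirs, and the set of self-contact may be arbitrary. We change only the boundary condition for the pressure, giving the surface a small inertia. The Lagrangian equations then become an ODE in a Hilbert space, which can be solved starting at the singular state itself. One energy inequality removes the inertia. The proof uses no existence theorem for fluids and no approximating fluid domains.

## 1. Introduction

The free-surface Euler equations are

$$u_t+u\cdot Du+Dp=0,\quad \operatorname{div}u=0\ \text{ in }\Omega(t),\qquad p=0\ \text{ on }\partial\Omega(t),\tag{1}$$

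where $\partial\Omega(t)$ moves with the fluid. The *Taylor sign condition* is $\partial p/\partial n<0$ on the boundary, with $n$ the outward normal.

### The theorem

An open set $O\subset\mathbb R^3$ is *of class $H^{4.5}$ at* $x\in\partial O$ if there is an $H^{4.5}$ diffeomorphism $\theta$ from the unit ball $B$ onto a neighbourhood of $x$ with $\theta(B\cap\{y_3>0\})=O\cap\theta(B)$.

A *contact domain* is a bounded connected open set $\Omega_s$, with a nonempty set $K\subset\partial\Omega_s$, such that:

- $\Omega_s$ is of class $H^{4.5}$ at every boundary point outside $K$;
- near each $x\in K$, it is the disjoint union of two open *sheets* $U^\pm$, each having $x$ on its boundary and each of class $H^{4.5}$ at $x$.

On $K$ the outward normals of the sheets satisfy $n^-=-n^+$. Sobolev spaces and boundary values are understood sheet by sheet.

A divergence-free field $u_s\in H^{4.5}(\Omega_s)$ is *admissible* if it has two properties. First, its pressure, defined by $-\Delta p_s=\partial_iu_s^j\,\partial_ju_s^i$ with zero boundary values, satisfies the Taylor condition (on both sheets along $K$). Second, the sheets approach each other:

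$$(u_s^+-u_s^-)\cdot n^+>0\quad\text{on }K.\tag{2}$$

**Theorem 1.** *Let $u_s$ be admissible on a contact domain $\Omega_s$. There are $T>0$, a domain $\Omega_0$ of class $H^{4.5}$, a velocity $u_0\in H^4(\Omega_0)$, and a solution of (1) on $[0,T]$ with these data, whose flow map $\Psi(t):\Omega_0\to\Omega(t)$ has the following properties.*

1. *$\Psi(t)$ is an embedding of $\overline{\Omega_0}$ for $0\le t<T$.*
2. *$\Omega(T)=\Omega_s$ and $u(T)=u_s$.*
3. *The Taylor condition holds uniformly on $[0,T]$.*
4. *On $[0,T]$, the functions $\Psi$ and $p\circ\Psi$ are bounded in $H^{4.5}(\Omega_0)$, $\Psi_t$ is bounded in $H^4$, and $\Psi_{tt}$ and $(\operatorname{curl}u)\circ\Psi$ are bounded in $H^{3.5}$.*

This contains the splash and splat theorems [CS14, Theorems 5.1 and 5.2]. There $K$ is a point or a patch of surface, and the sheets lie in $\{\pm\phi>0\}$ for a function with $D\phi\ne0$. For a splash, $\phi$ is the height above the contact point. The velocity is assumed to satisfy $\mp u_s\cdot D\phi>C_\pm$ on $U^\pm$, with $C_++C_->0$. This implies (2), since $n^+=-D\phi/|D\phi|$. Incompressibility of $u_s$ is implicit in [CS14], and is forced by the conclusion.

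As in [CS14], one may speak of *the* solution with data $(\Omega_0,u_0)$. Indeed, for embedded $H^3$ boundaries and under the Taylor condition, solutions with $u\in L^\infty H^3$ and $p\in L^\infty H^{3.5}$ are unique [CS07, Theorem 1.2]. This fact is not used below.

### Previous work

Castro, Córdoba, Fefferman, Gancedo and Gómez-Serrano [CCFGG] discovered splash and splat singularities for two-dimensional water waves, using time reversal and a conformal map.

To my knowledge, the simplest existing proof of the three-dimensional theorem is still that of [CS14]. It has four parts:

- local well-posedness for embedded domains, from [CS07] or its simplification [CS10];
- approximation of the singular state by states on embedded domains;
- a priori estimates and a lifespan uniform in that approximation;
- a chart-by-chart limit, from which the initial domain and the solution are reconstructed.

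The sharp well-posedness theorem of [IPTT] is set in a collar of an embedded surface, so it does not start from a contact domain. Luo and Yang [LY], treating ideal MHD with surface tension, also use approximating domains. For viscous fluids, Coutand and Shkoller [CS19] and Giga and Gu [GG] exploit the fact that the equations make sense past self-contact. The paper [GG] works on a flat manifold and allows general contact sets.

### What is new

The new ingredient is the boundary condition

$$Lq=\varepsilon\,\nu\cdot L\eta_{tt},\tag{3}$$

used in place of $q=0$. Here $\eta$ is the particle position, $q$ the pressure, $\nu$ a normal to the moving surface, and $L$ the tangential operator that defines the energy.

The motivation is the mass-loading model of floating ice [WK]. Surface inertia turns the squared wave frequency $g|\xi|$ into the bounded function $g|\xi|/(1+\varepsilon|\xi|)$, so one expects an ODE, as Ebin and Marsden [EM] found for a fixed container. In (3) we put $\nu$ *outside* $L$. The normal is then never differentiated, and the extra term in the energy identity is, up to a bounded error, the derivative of a square.

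The interior equations are unchanged, so incompressibility and Cauchy's vorticity formula hold exactly, and there are no mollifier commutators. Injectivity of $\eta$ plays no role. Sections 3–5 therefore replace all four parts above, including the well-posedness theorem. Section 6 supplies the elementary geometry. Section 7 adds that every contact domain carries an admissible velocity.

Several tools are borrowed. The Taylor term in the energy goes back to [CL]. The function spaces and the div–curl gain of half a derivative for $\eta$ come from [CS07, CS10, CS14], and the use of Cauchy's formula for that gain from [KTV]. We also use Alinhac's good unknown [A], applied to free surfaces in [MR, GW], and Rellich's identity.

## 2. Notation and standard facts

Let $\Omega\subset\mathbb R^3$ be a smooth bounded domain with boundary $\Gamma$. Let $N$ be a smooth extension of its outward unit normal. Write $\|\cdot\|_s$ for the $H^s(\Omega)$ norm. Put $\Lambda=(1-\Delta_\Gamma)^{1/2}$ and $|f|_s=\|\Lambda^sf\|_{L^2(\Gamma)}$.

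In collar coordinates $(y,r)\in\Gamma\times[0,1]$, define

$$L=\chi(r)\,(1-\Delta_\Gamma)^2,$$

where $\chi$ is smooth, equals $1$ near $0$, and vanishes near $1$. Extend $L$ by zero outside the collar. On $\Gamma$, the expression $Lf$ means $\Lambda^4(f|_\Gamma)$, so that $|Lf|_0=|f|_4$.

For $\eta:\Omega\to\mathbb R^3$, put $J=\det D\eta$ and

$$\mathcal U_R=\{\eta\in H^{4.5}:\ \|\eta\|_{4.5}<R,\ \ J>1/R\text{ on }\overline\Omega\}.$$

These maps need not be injective. Constants $C$ may depend on $\Omega$ and $R$, but never on $\varepsilon$. For $\eta\in\mathcal U_R$, set

$$A=(D\eta)^{-1},\qquad \nabla_i=A^k_i\partial_k,\qquad \nu=JA^TN.$$

From now on $\operatorname{div}$, $\operatorname{curl}$ and $\Delta$ are formed with $\nabla$. They are the Euclidean operators in the local coordinates $\eta$, so the identities of vector calculus hold. In particular,

$$\int_\Omega(\operatorname{div}z)J=\int_\Gamma\nu\cdot z .$$

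The coefficients $A,J,\nu$ are bounded in $H^{3.5}\subset C^1$, and $|\nu|\ge1/C$ on $\Gamma$. We abbreviate

$$\mathcal Dz=(\operatorname{div}z,\operatorname{curl}z),\qquad [z]=\|z\|_4+\|\mathcal Dz\|_{3.5},$$

adding a subscript $\eta$ when needed. Schematically $\mathcal Dz=A*Dz$, where $*$ is a fixed bilinear map.

We use the following standard facts.

**Sobolev spaces.** Besides embedding, trace and interpolation theorems, we use $H^r\cdot H^s\subset H^s$ for $r>3/2$ and $0\le s\le r$. Inverses of $H^{4.5}$ diffeomorphisms are $H^{4.5}$, and composition with such maps preserves $H^s$ for $0\le s\le4.5$ [IKT].

**The Dirichlet problem.** For $2\le s\le4.5$, the map $q\mapsto(\Delta q,q|_\Gamma)$ is an isomorphism $H^s\to H^{s-2}\times H^{s-1/2}(\Gamma)$, and

$$\|q\|_s\le C\big(\|\Delta q\|_{s-2}+|q|_{s-1/2}\big).\tag{4}$$

Indeed, $J\Delta$ is in divergence form with $C^1$ coefficients, so the case $s=2$ is [GT, Theorems 8.3 and 8.12]. If $Z$ is a smooth field tangent to $\Gamma$, the commutator $[\Delta,Z]$ maps $H^s$ to $H^{s-2}$ for $2\le s\le3.5$. Applying the case $s$ to $Zq$, and reading $\partial_r^2q$ from the equation, gives the case $s+1$. Interpolation supplies the intermediate cases.

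Since $\Delta z=\nabla\operatorname{div}z-\operatorname{curl}\operatorname{curl}z$, we also have

$$\|z\|_s\le C\big(\|\mathcal Dz\|_{s-1}+|z|_{s-1/2}\big).\tag{5}$$

**The Robin problem.** For *smooth* $\eta$ and $\varepsilon>0$, the map $q\mapsto(\Delta q,\ q+\varepsilon\nu\cdot\nabla q)$ is an isomorphism $H^{5.5}\to H^{3.5}\times H^4(\Gamma)$ [LM, Chapter 2].

## 3. Three inequalities

**Lemma 2.** *Let $\eta\in\mathcal U_R$ and $q,z\in H^{4.5}$, with $\nabla q\in H^4$. Then*

$$\Big|\int_\Omega L\nabla q\cdot Lz\,J-\int_\Gamma(Lq-L\eta\cdot\nabla q)\,\nu\cdot Lz\Big|\le C\|q\|_{4.5}\,[z],\tag{6}$$

$$\|z\|_{4.5}\le C\big([z]+|\nu\cdot Lz|_0\big),\tag{7}$$

$$\|z\|_4\le C\big(\|\mathcal Dz\|_3+\|Lz\|_0\big).\tag{8}$$

*Proof.* Let $\|\cdot\|_*$ be the norm of the dual of $H^{1/2}(\Omega)$. A tangential derivative maps $H^1\to L^2$ and, by integration by parts, $L^2\to(H^1)'$. By interpolation it maps $H^{1/2}\to(H^{1/2})'$. Hence

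$$\|Lf\|_*\le C\|f\|_{3.5}.\tag{9}$$

Every term in (6)–(8) is therefore continuous in the $H^{4.5}$ norms of $\eta,q,z$. So we may assume all three are smooth.

Apply $L$ to the identity $\partial_kf=\partial_k\eta\cdot\nabla f$. The operator $[L,\partial_k]$ has order four. Leibniz's rule, with $H^2\subset L^\infty$ and $H^1\subset L^4$, gives $\|L(bc)-bLc-cLb\|_0\le C\|b\|_3\|c\|_3$. Thus, with the error measured in $L^2$,

$$\partial_kLf=\partial_k\eta\cdot L\nabla f+L\partial_k\eta\cdot\nabla f+O(\|f\|_4).$$

The term $L\partial_k\eta\cdot\nabla f$ equals $\partial_k(L\eta\cdot\nabla f)$ up to another such error. By (9), its $\|\cdot\|_*$ norm is at most $C\|f\|_4$. Multiplying by $A^k_i$ gives

$$\|L\nabla f-\nabla(Lf-L\eta\cdot\nabla f)\|_0+\|L\nabla f-\nabla Lf\|_*\le C\|f\|_4.\tag{10}$$

Put $Y=Lz$. By (9) and (10),

$$\|\mathcal DY\|_*\le C[z].\tag{11}$$

*Proof of (6).* Let $Q=Lq-L\eta\cdot\nabla q$, so that $\|Q\|_{1/2}\le C\|q\|_{4.5}$. By (10) we may replace $L\nabla q$ by $\nabla Q$. Now

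$$\int_\Omega\nabla Q\cdot Y\,J=\int_\Gamma Q\,\nu\cdot Y-\int_\Omega Q\,(\operatorname{div}Y)\,J,$$

and (11) bounds the last term.

*Proof of (7).* Integrate Rellich's identity

$$\operatorname{div}\big(\tfrac12|Y|^2\nu-(\nu\cdot Y)Y\big)=\nu^jY^i(\nabla_jY^i-\nabla_iY^j)-(\nu\cdot Y)\operatorname{div}Y+O(|Y|^2)$$

against $J$. By (11),

$$\int_\Gamma\Big(\tfrac12|\nu|^2|Y|^2-(\nu\cdot Y)^2\Big)\le C\|z\|_{4.5}[z].$$

Since $|Y|_0=|z|_4$, inequality (5) gives

$$\|z\|_{4.5}^2\le C\big([z]^2+|\nu\cdot Lz|_0^2+\|z\|_{4.5}[z]\big),$$

and (7) follows.

*Proof of (8).* Integrating $\partial_r|\chi z|_{3.5}^2$ across the collar gives

$$|z|_{3.5}^2=-2\int_0^1\big(Lz,\ \Lambda^3\partial_r(\chi z)\big)_{L^2(\Gamma)}\,dr\le C\|Lz\|_0\|z\|_4 .$$

Insert this in (5) with $s=4$. ∎

## 4. The regularized pressure

With the Dirichlet condition, (4) gives only $\nabla q\in H^{3.5}$, one derivative less than $\eta$ has. Condition (3) recovers that derivative.

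**Lemma 3.** *There is $\varepsilon_R\in(0,1]$ such that, for $0<\varepsilon\le\varepsilon_R$, $\eta\in\mathcal U_R$ and $f\in H^{3.5}$, the problem*

$$-\Delta q=f\ \text{ in }\Omega,\qquad Lq+\varepsilon\,\nu\cdot L\nabla q=0\ \text{ on }\Gamma\tag{12}$$

*has a unique solution with $q\in H^{4.5}$ and $\nabla q\in H^{4.5}$. It satisfies*

$$\|q\|_{4.5}+\varepsilon\|\nabla q\|_{4.5}+\varepsilon^{-1}|q|_3\le C\big(\|f\|_{2.5}+\varepsilon\|f\|_{3.5}\big).\tag{13}$$

*For fixed $\varepsilon$, the map $(\eta,f)\mapsto\nabla q\in H^{4.5}$ is smooth.*

*Proof. Estimate and uniqueness.* Given a solution, put $w=\nabla q$ and

$$F=\|f\|_{2.5}+\varepsilon\|f\|_{3.5},\qquad X=\|q\|_{4.5}+\varepsilon\|w\|_{4.5},\qquad S=F+\varepsilon^{1/2}X.$$

Interpolation between $H^{3.5}$ and $H^{4.5}$ gives $\|w\|_4\le C\varepsilon^{-1/2}X$. Since $\mathcal Dw=(-f,0)$, we get $\varepsilon[w]\le CS$.

As $\nu\in C^1$, the boundary condition gives

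$$|q|_3=\varepsilon|\nu\cdot Lw|_{-1}\le C\varepsilon|w|_3\le C\varepsilon X.\tag{14}$$

By (4), it follows that $|L\eta\cdot w|_0\le C\|w\|_{L^\infty}\le C\|q\|_{3.5}\le CS$.

Now use (6) with $z=\varepsilon w$, for which $\nu\cdot Lz=-Lq$ on $\Gamma$:

$$0\le\varepsilon\int_\Omega|Lw|^2J\le-\int_\Gamma(Lq-L\eta\cdot w)\,Lq+CXS.$$

Hence $|Lq|_0^2\le CXS$. Applying (4) to $q$ and (7) to $\varepsilon w$, we obtain

$$X\le C(S+|Lq|_0)\le C\big(S+\sqrt{XS}\big).$$

Thus $X\le CS$, and so $X\le CF$ when $\varepsilon$ is small. With (14), this proves (13) and uniqueness.

*Existence.* Suppose first that $\eta$ is smooth. The boundary operator in (12) differs from $L(q+\varepsilon\nu\cdot\nabla q)$ by a third-order tangential operator applied to $\nabla q$. This difference is compact from $H^{5.5}$ to $L^2(\Gamma)$. So (12) is a compact perturbation of the Robin isomorphism, and uniqueness implies existence by the Fredholm alternative.

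For general $\eta$, write (12) as $\mathcal T_\eta(q,w)=(0,(-f,0),0)$, where

$$\mathcal T_\eta(q,w)=\big(\nabla q-w,\ \ \mathcal Dw,\ \ Lq+\varepsilon\nu\cdot Lw\big).$$

This operator is bounded from $H^{4.5}\times H^{4.5}$ to $H^{3.5}\times H^{3.5}\times L^2(\Gamma)$. It depends smoothly on $\eta\in\mathcal U_R$ in operator norm. Approximate $\eta$ by smooth maps. By (13), a subsequence of the corresponding pairs $(q,w)$ converges weakly, and the limit is a solution.

*Smooth dependence.* By $Dq=(D\eta)^T\nabla q$ and (7),

$$\|(q,w)\|_{4.5}\le C\varepsilon^{-1}\big(\|\mathcal T_\eta(q,w)\|+\|(q,w)\|_4\big).$$

The operator $\mathcal T_\eta$ is injective and $H^{4.5}\subset H^4$ is compact, so $\mathcal T_\eta$ is bounded below. The solution is therefore given by the left inverse $(\mathcal T_\eta^*\mathcal T_\eta)^{-1}\mathcal T_\eta^*$, which is smooth in $\eta$. ∎

## 5. Solving the Euler equations from an immersion

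Given $(\eta,v)$, put $f=\nabla_iv^j\nabla_jv^i$. Define the Euler pressure $p$, now a function on $\Omega$, and the Taylor coefficient $a$ by

$$-\Delta p=f,\qquad p|_\Gamma=0,\qquad \nabla p=-a\nu\ \text{ on }\Gamma.$$

The Taylor condition says that $a>0$. We write $A_0,J_0,\nu_0,a_0$ for the values at $t=0$.

**Proposition 4.** *Let $\eta_0,v_0\in H^{4.5}$, with $J_0>0$ on $\overline\Omega$, $\operatorname{div}_{\eta_0}v_0=0$, and $a_0>0$ on $\Gamma$. For some $T>0$ there is a classical solution of*

$$\eta_t=v,\qquad v_t=-\nabla p,\qquad\operatorname{div}v=0,\qquad p|_\Gamma=0\tag{15}$$

*on $[-T,T]$ with data $(\eta_0,v_0)$. It satisfies $J=J_0$ and $a\ge\frac12\min a_0$, and*

$$\sup_{|t|\le T}\big(\|\eta\|_{4.5}+\|p\|_{4.5}+\|v\|_4+\|v_t\|_{3.5}+\|\operatorname{curl}v\|_{3.5}\big)<\infty .$$

*Proof.* Here $C$ may depend on $R$ and the data, while $M$ denotes constants depending only on the data. Put

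$$\Sigma=\|\eta\|_{4.5}+\|v\|_4+\varepsilon^{1/2}\|v\|_{4.5}.$$

The number $R$ will be fixed in Step 3. For now, assume that it exceeds $1/\min J_0$ and the initial value of $\Sigma$ for $\varepsilon=1$. Let $\varepsilon\le\varepsilon_R$.

**Step 1: the ODE.** On the open set $\{\eta\in\mathcal U_R,\ \Sigma<R\}$ of $H^{4.5}\times H^{4.5}$, consider

$$\eta_t=v,\qquad v_t=-\nabla q,$$

where $q$ solves (12) with $f=\nabla_iv^j\nabla_jv^i$. On this set $\|f\|_{2.5}+\varepsilon\|f\|_{3.5}\le C$. By Lemma 3, the vector field is smooth and bounded for each fixed $\varepsilon$. Picard's theorem gives a solution, which continues until it reaches the boundary of the set.

Since $[\partial_t,\nabla_i]=-(\nabla_iv^j)\nabla_j$, we have $\partial_t\operatorname{div}v=-\Delta q-f=0$. Hence $\operatorname{div}v=0$ and $J=J_0$. The solution thus continues until $\Sigma$ reaches $R$.

The vorticity $\omega=\operatorname{curl}v$ obeys $\omega_t=\omega\cdot\nabla v$, that is, $(A\omega)_t=0$. This is Cauchy's formula $\omega=D\eta\,A_0\,\omega(0)$. It gives

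$$\|\mathcal Dv\|_{3.5}\le M\|\eta\|_{4.5}.\tag{16}$$

Since $\Delta(q-p)=0$, estimates (13) and (4) give

$$\|q\|_{4.5}+\|p\|_{4.5}+\|v_t\|_{3.5}\le C,\qquad\|q-p\|_{3.5}\le C\varepsilon.\tag{17}$$

Also, $-\Delta p_t=f_t+[\partial_t,\Delta]p$ is bounded in $H^2$, and $p_t|_\Gamma=0$. Therefore

$$\|p_t\|_4+\|A_t\|_3+\|\nu_t\|_3+\|a_t\|_{L^\infty(\Gamma)}\le C.\tag{18}$$

**Step 2: the energy.** Define

$$E=\int_\Omega|Lv|^2J+\int_\Gamma a\,(\nu\cdot L\eta)^2+\varepsilon\int_\Gamma(\nu\cdot Lv)^2 .$$

Then $E(0)\le M$. By (6) with $z=v$, together with (16) and (17),

$$\frac12\frac d{dt}\int_\Omega|Lv|^2J+\int_\Gamma(Lq-L\eta\cdot\nabla q)\,\nu\cdot Lv=O(1).$$

On $\Gamma$, the boundary condition and the definition of $a$ give

$$Lq-L\eta\cdot\nabla q=\varepsilon\,\nu\cdot Lv_t+a\,\nu\cdot L\eta-L\eta\cdot\nabla(q-p).$$

The last term is $O(\varepsilon)$ in $L^2(\Gamma)$ by (17), while $|Lv|_0\le C\varepsilon^{-1/2}$. Hence

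$$\tfrac12E'=O(1)+\int_\Gamma\Big(\tfrac12a_t(\nu\cdot L\eta)^2+a(\nu\cdot L\eta)(\nu_t\cdot L\eta)+\varepsilon(\nu\cdot Lv)(\nu_t\cdot Lv)\Big).$$

By (18) and $\Sigma<R$, we conclude that $|E'|\le C$.

**Step 3: closing the estimate.** Restrict to $|t|\le T$, where $T$ is small, depends on $R$, and is independent of $\varepsilon$. Then $a\ge\frac12\min a_0$ and $E\le M$. Consequently

$$\|Lv\|_0+|\nu\cdot L\eta|_0+\varepsilon^{1/2}|\nu\cdot Lv|_0\le M.\tag{19}$$

We first bound $\eta$. By (16), the right side of

$$\partial_t(\mathcal D\partial_k\eta)=\partial_k(\mathcal Dv)-\partial_kA*Dv+A_t*D\partial_k\eta$$

is bounded by $C$ in $H^{2.5}$. Thus $\|\mathcal D\partial_k\eta\|_{2.5}\le M+C|t|$. We also have

$$\|\eta-\eta_0\|_4+\|A-A_0\|_3+\|\nu-\nu_0\|_3\le C|t|$$

and

$$\partial_k(\mathcal D_{\eta_0}\eta)=\mathcal D\partial_k\eta+(A_0-A)*D\partial_k\eta+\partial_kA_0*D\eta .$$

Together with (19), these give

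$$[\eta]_{\eta_0}+|\nu_0\cdot L\eta|_0\le M+C|t|.$$

Apply (7) for the fixed map $\eta_0$, with $z=\eta$. After decreasing $T$, we obtain $\|\eta\|_{4.5}\le M$.

Since also $J=J_0$, the constants in Lemma 2 for $\eta(t)$ now depend only on the data. By (16) and (19), inequality (8) gives $\|v\|_4\le M$. Then (7) gives $\varepsilon^{1/2}\|v\|_{4.5}\le M$.

Thus $\Sigma\le M$, with $M$ independent of $R$. Fix $R>M$. Then $\Sigma$ cannot reach $R$, so the solution exists on $[-T,T]$ for every $\varepsilon\le\varepsilon_R$.

**Step 4: the limit.** Use $\Sigma\le M$, (17), (18) and the Arzelà–Ascoli theorem. Along a sequence $\varepsilon\to0$, the triples $(\eta,v,p)$ converge in

$$C\big([-T,T];\,H^4\times H^{3.5}\times H^4\big).$$

Moreover $q-p\to0$ in $C([-T,T];H^{3.5})$. The limit therefore solves (15) classically, with $J=J_0$ and $a\ge\frac12\min a_0$. The Sobolev bounds hold at every time by weak lower semicontinuity. ∎

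## 6. Proof of Theorem 1

We first parametrize $\Omega_s$ by a smooth domain.

**Lemma 5.** *There are a smooth bounded domain $\Omega$ and a map $\eta_0\in H^{4.5}(\Omega)$, with $J_0>0$ on $\overline\Omega$, that sends $\Omega$ bijectively onto $\Omega_s$. Each point of $K$ has two preimages in $\overline\Omega$, one for each sheet. Every other point of $\overline{\Omega_s}$ has one.*

*Proof.* In $\overline{\Omega_s}$, double each point of $K$, giving one copy to each sheet. The result is a compact manifold with boundary $W$, with local coordinates inherited from $\mathbb R^3$. Smoothness on $W$ refers to these coordinates.

Use a partition of unity to patch the functions $(\theta^{-1})_3$ of the boundary charts with the constant $1$ in the interior. This gives $\rho\in H^{4.5}(W)\subset C^2$, positive in the interior, with $\rho=0$ and $D\rho\ne0$ on $\partial W$.

Choose smooth $\rho_k<\rho$ with $\rho_k\to\rho$ in $C^2$. Let $\zeta$ be a smooth cutoff, equal to $1$ near $\partial W$ and supported where $D\rho\neq0$. For large $k$, the smooth field $\zeta D\rho_k/|D\rho_k|^2$ points into $W$ along $\partial W$. Let $G_k(x)$ be the result of flowing $x$ along this field for time $\rho(x)-\rho_k(x)$.

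Then $G_k\in H^{4.5}$ and $G_k\to\mathrm{id}$ in $C^1$, so $G_k$ is an embedding for large $k$. Moreover, $\rho_k\circ G_k=\rho$ on a fixed neighbourhood of $\partial W$, and $\rho_k\circ G_k>0$ elsewhere. Hence $\Omega=G_k(\Omega_s)$ is open and closed in $\{\rho_k>0\}$. Since $\rho_k<0$ on $\partial W$, it is a smooth domain compactly contained in $\Omega_s$. Take $\eta_0$ to be $G_k^{-1}$ followed by the projection $W\to\overline{\Omega_s}$. ∎

Apply Proposition 4 to $\eta_0$ and $v_0=u_s\circ\eta_0$. Its hypotheses hold because $u_s$ is admissible.

**Claim.** *For all $t<0$ close to $0$, the map $\eta(t)$ is injective on $\overline\Omega$.*

Suppose instead that $\eta(t_k,x_k)=\eta(t_k,y_k)$, with $t_k<0$, $t_k\to0$ and $x_k\ne y_k$. Pass to a subsequence with $x_k\to x$ and $y_k\to y$. We have $x\ne y$, because $\eta(t_k)\to\eta_0$ in $C^1$ and $D\eta_0$ is invertible. So $x$ and $y$ are the two preimages of a point $x_*\in K$. Say that $x$ belongs to $U^+$; condition (2) is symmetric in the two sheets.

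Let $\phi=(\theta^{-1})_3$ for a chart $\theta$ of $U^+$ at $x_*$. Near $x_*$ we have $\phi\ge0$ on $\overline{U^+}$ and $\phi\le0$ on $\overline{U^-}$. Also, $D\phi(x_*)$ is a negative multiple of $n^+$. For large $k$, the function

$$g_k(t)=\phi(\eta(t,x_k))-\phi(\eta(t,y_k))$$

satisfies $g_k(0)\ge0=g_k(t_k)$. Hence $g_k'\ge0$ somewhere in $(t_k,0)$. Letting $k\to\infty$ gives $D\phi(x_*)\cdot(u_s^+-u_s^-)\ge0$, contradicting (2). This proves the claim.

Decrease $T$ so that $\eta(t)$ is an embedding for $-T\le t<0$, and set

$$\Omega_0=\eta(-T)(\Omega),\qquad u_0=v(-T)\circ\eta(-T)^{-1},\qquad\Psi(t)=\eta(t-T)\circ\eta(-T)^{-1}.$$

An $H^{4.5}$ extension of $\eta(-T)$ is a diffeomorphism near $\overline\Omega$. Hence $\Omega_0$ is of class $H^{4.5}$ and $u_0\in H^4(\Omega_0)$. In Eulerian variables, (15) is (1).

Property 1 is the claim. Property 2 follows from the choice of $(\eta_0,v_0)$. Properties 3 and 4 follow from Proposition 4 by composition with the fixed $H^{4.5}$ diffeomorphism $\eta(-T)^{-1}$. ∎

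## 7. Every contact domain is reached

The following complement shows that the hypothesis on the velocity can always be met.

**Proposition 6.** *Every contact domain carries an admissible velocity.*

*Proof.* Use the operators of the map $\eta_0$ from Lemma 5. The closed set $K'=\eta_0^{-1}(K)$ is not all of $\Gamma$, because a point of $\overline{\Omega_s}$ farthest from the origin is not in $K$. Solve $\Delta h=0$ with smooth nonpositive boundary values that vanish on $K'$ but not identically.

By Hopf's lemma, the divergence-free field $z=\nabla h\in H^{3.5}$ satisfies $\nu\cdot z>0$ on $K'$. This gives (2) and shows that $z$ is not constant. Its pressure solves $-\Delta p=|\nabla z|^2$, so Hopf's lemma also gives the Taylor condition. Both conditions survive small perturbations of $z$ in $H^{3.5}$.

Take smooth $z_k\to z$ in $H^{3.5}$. Then $f_k=\operatorname{div}z_k$ lies in $H^{3.5}$ and tends to $0$ in $H^{2.5}$. Let $q_k$ solve (12) with $f=f_k$, choosing $\varepsilon_k$ so small that $\varepsilon_k\|f_k\|_{3.5}\to0$. The fields $z_k+\nabla q_k$ are divergence-free, lie in $H^{4.5}$, and tend to $z$ in $H^{3.5}$ by (13). For large $k$, they define admissible velocities on $\Omega_s$. ∎

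## References

[A] S. Alinhac, Existence d'ondes de raréfaction pour des systèmes quasi-linéaires hyperboliques multidimensionnels, *Comm. Partial Differential Equations* 14 (1989), 173–230.

[CCFGG] A. Castro, D. Córdoba, C. Fefferman, F. Gancedo, J. Gómez-Serrano, Finite time singularities for the free boundary incompressible Euler equations, *Ann. of Math.* 178 (2013), 1061–1134.

[CL] D. Christodoulou, H. Lindblad, On the motion of the free surface of a liquid, *Comm. Pure Appl. Math.* 53 (2000), 1536–1602.

[CS07] D. Coutand, S. Shkoller, Well-posedness of the free-surface incompressible Euler equations with or without surface tension, *J. Amer. Math. Soc.* 20 (2007), 829–930.

[CS10] D. Coutand, S. Shkoller, A simple proof of well-posedness for the free-surface incompressible Euler equations, *Discrete Contin. Dyn. Syst. Ser. S* 3 (2010), 429–449.

[CS14] D. Coutand, S. Shkoller, On the finite-time splash and splat singularities for the 3-D free-surface Euler equations, *Comm. Math. Phys.* 325 (2014), 143–183; arXiv:1201.4919.

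[CS19] D. Coutand, S. Shkoller, On the splash singularity for the free-surface of a Navier–Stokes fluid, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 36 (2019), 475–503.

[EM] D. Ebin, J. Marsden, Groups of diffeomorphisms and the motion of an incompressible fluid, *Ann. of Math.* 92 (1970), 102–163.

[GG] Y. Giga, Z. Gu, On existence of a collapsed bubble with surface tension in viscous incompressible fluid, arXiv:2606.31266.

[GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[GW] X. Gu, Y. Wang, On the construction of solutions to the free-surface incompressible ideal magnetohydrodynamic equations, arXiv:1609.07013.

[IKT] H. Inci, T. Kappeler, P. Topalov, On the regularity of the composition of diffeomorphisms, *Mem. Amer. Math. Soc.* 226 (2013), no. 1062.

[IPTT] M. Ifrim, B. Pineau, D. Tataru, M. A. Taylor, Sharp Hadamard local well-posedness, enhanced uniqueness and pointwise continuation criterion for the incompressible free boundary Euler equations, arXiv:2309.05625.

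[KTV] I. Kukavica, A. Tuffaha, V. Vicol, On the local existence and uniqueness for the 3D Euler equation with a free interface, *Appl. Math. Optim.* 76 (2017), 535–563.

[LM] J.-L. Lions, E. Magenes, *Non-Homogeneous Boundary Value Problems and Applications I*, Springer, 1972.

[LY] T. Luo, S. Yang, Low-regularity a priori estimates, blow-up criterion, and self-intersection singularities for free-boundary ideal magnetohydrodynamics with surface tension, arXiv:2607.00891.

[MR] N. Masmoudi, F. Rousset, Uniform regularity and vanishing viscosity limit for the free surface Navier–Stokes equations, arXiv:1202.0657.

[WK] M. Weitz, J. B. Keller, Reflection of water waves from floating ice in water of finite depth, *Comm. Pure Appl. Math.* 3 (1950), 305–318.
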